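\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\St}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\db}{d_{\mathrm b}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stability of isometries of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Looi proved that a surjective $\eps$-isometry of the positive trace-class cone
is within $9\eps/2$ of a Wigner symmetry in the trace metric, and within
$2\sqrt2\,\eps$ in the Bures metric. His trace proof starts from an operator
norm stability theorem of Dong, Leung, Li and Zhang. We give one short argument
for both metrics that uses no earlier stability theorem. It also lowers the
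trace bound to $2\eps$. The main new ingredient is an elementary identity that
recovers convex combinations from trace distances. We also give a short proof
of Looi's instability theorem for the state space, with the largest possible
gap.
\end{abstract}

\section{Introduction}

Let $H$ be a nonzero complex Hilbert space, not necessarily separable. Let $\C$
be the cone of positive trace-class operators on $H$, and let
$\St=\{A\in\C:\Tr A=1\}$ be the set of states. The trace and Bures metrics are
given by
\[
 d_1(A,B)=\|A-B\|_1,\qquad \db(A,B)^2=\Tr A+\Tr B-2F(A,B),
\]
where $F(A,B)=\Tr(A^{1/2}BA^{1/2})^{1/2}$. A \emph{Wigner symmetry} is a map
$A\mapsto UAU^*$ with $U$ unitary or antiunitary. A map $T$ is an
\emph{$\eps$-isometry} if it changes every distance by at most $\eps$. It is
\emph{$\delta$-surjective} if every point is within $\delta$ of a value of $T$.
No continuity or injectivity is assumed.

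\begin{theorem}\label{thm:main}
Let $d\in\{d_1,\db\}$ and let $T:(\C,d)\to(\C,d)$ be an $\eps$-isometry.
Suppose that $T$ is surjective, or that $T(0)=0$ and $T$ is $\delta$-surjective
for some $\delta<\infty$. Then there is a Wigner symmetry $\Phi$ such that the
following holds for all $X\in\C$ and all $X_0\in T^{-1}(0)$.
\begin{itemize}
\item[(a)] If $d=d_1$, then
\[
 \|T(X)-\Phi(X)\|_1\le2\eps,\qquad \Tr T(0)+\Tr X_0\le2\eps .
\]
\item[(b)] If $d=\db$, then
\[
 \db(T(X),\Phi(X))\le2\sqrt2\,\eps,\qquad
 \max\{\db(T(0),0),\db(X_0,0)\}\le\tfrac{1+\sqrt7}{2}\,\eps .
\]
\end{itemize}
\end{theorem}

\paragraph{Previous results.}
The stability problem for isometries goes back to Hyers and Ulam \cite{HU}.
Moln\'ar and Timmermann \cite{MT} showed that the bijective isometries of $\C$,
for either metric, are the Wigner symmetries. Dong, Leung, Li and Zhang
\cite[Theorem~3.15]{DLLZ} showed that a surjective trace norm $\eps$-isometry
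fixing $0$ is within $11554\,\eps$ of a Wigner symmetry in \emph{operator}
norm. They also obtained the optimal bound $2\eps$ for commutative $L^1$ cones.
(We quote their results from \cite{Looi}.)

The best previous result is due to Looi
\cite[Theorems 1.2, 1.3 and Corollaries 1.4, 3.8]{Looi}, and his is the only
proof we know of. He proved (b). He proved (a) with $9\eps/2$ in the first
bound, or $3\eps$ if $T(0)=0$, and with $3\eps$ in the second. His trace proof
takes the symmetry from \cite{DLLZ} and then upgrades the operator norm bound.
The upgrade uses a trace norm convergence lemma, a derivative computed by
weak$^*$ compactness, and a convergence argument for norming operators. The
$\delta$-surjective case needs a further lemma from \cite{DLL}. His Bures proof
constructs the symmetry by a separate method.

\paragraph{What is new.}
We reduce both parts of Theorem~\ref{thm:main} to a single inequality, which
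says that $T$ nearly respects dilations. One Cauchy estimate then gives the
limiting isometry, its surjectivity and the error bound, independently of
$\delta$ (Lemma~\ref{lem:rescale}).

For the trace metric, the inequality follows at once from the identity in
Lemma~\ref{lem:identity}. This replaces the theorem of \cite{DLLZ}, the lemma
of \cite{DLL} and the upgrade. It also gives better constants; the first
constant in (a) is optimal (Remark~\ref{rem:sharp}).

For the Bures metric, the separate constructions of the limit and of its
inverse are no longer needed. We keep Looi's comparison of $\db$ with
fidelities and his argument for the estimate at zero, and we prove both in
full. The idea of testing against distant points also comes from \cite{Looi}.

Section~\ref{sec:states} is independent of the rest. It simplifies and
strengthens Looi's counterexample on $\St$.

\paragraph{Standard facts.}
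We use the classical description of the Bures metric \cite{Bures,Uhlmann}: with
$a,b$ denoting Hilbert--Schmidt operators on $H$,
\begin{equation}\label{eq:uhlmann}
 F(aa^*,bb^*)=\|a^*b\|_1,\qquad
 \db(A,B)=\inf\{\|a-b\|_2: aa^*=A,\ bb^*=B\}.
\end{equation}
The function $F$ is symmetric and increasing in each variable. It satisfies
$F(A,A)=\Tr A$, $F(t^2A,B)=tF(A,B)$ for $t\ge0$, and
$0\le F(A,B)\le\sqrt{\Tr A\Tr B}$. The Powers--St{\o}rmer inequality
$\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ \cite{PS} and the identity
$aa^*-bb^*=(a-b)a^*+b(a-b)^*$ give
\begin{equation}\label{eq:compare}
 \db(A,B)^2\le\|A-B\|_1\le\bigl(\sqrt{\Tr A}+\sqrt{\Tr B}\bigr)\db(A,B).
\end{equation}
Hence both metrics are complete, and they define the same topology.

The only other input is the classification of exact bijective isometries
\cite{MT} stated above. Remark~\ref{rem:wigner} derives the case we need from
Wigner's theorem.

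\section{A rescaling lemma}

For $t>0$ put $t\star A=tA$ if $d=d_1$, and $t\star A=t^2A$ if $d=\db$. In both
cases $d(t\star A,t\star B)=t\,d(A,B)$. We apply the rescaling of Hyers and
Ulam \cite{HU} to an approximate inverse of $T$.

\begin{lemma}\label{lem:rescale}
Let $T$ be a $\delta$-surjective $\eps$-isometry of $(\C,d)$. Suppose that, for
some constants $K,c\ge0$,
\begin{equation}\label{eq:dilation}
 d(X,\lambda\star Y)\le K\,d\bigl(T(X),\lambda\star T(Y)\bigr)+c
 \qquad(X,Y\in\C,\ 0<\lambda\le1).
\end{equation}
Then there is a Wigner symmetry $\Phi$ with $d(T(X),\Phi(X))\le c$ for all
$X\in\C$.
\end{lemma}

\begin{proof}
Choose $W:\C\to\C$ with $d(T(W(Y)),Y)\le\delta$ for all $Y$, and put
$W_t(Y)=t^{-1}\star W(t\star Y)$. Then $W_t$ is an
$((\eps+2\delta)/t)$-isometry, and $W_s(t\star Y)=t\star W_{st}(Y)$. For
$s\ge1$, apply \eqref{eq:dilation} to $X$ and $W(s\star Y)$ with $\lambda=1/s$:
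\begin{equation}\label{eq:W}
 d(X,W_s(Y))\le K\,d(T(X),Y)+K\delta/s+c .
\end{equation}
Replace $(X,Y)$ by $(W(t\star Y),\,t\star Y)$ and divide by $t$. This gives
\[
 d(W_t(Y),W_{st}(Y))\le(2K\delta+c)/t .
\]
So $\Psi(Y)=\lim_{t\to\infty}W_t(Y)$ exists, and $\Psi$ is an isometry with
$\Psi(t\star Y)=t\star\Psi(Y)$. Taking $Y=T(X)$ in \eqref{eq:W} and letting
$s\to\infty$ gives
\[
 d\bigl(X,\Psi(T(X))\bigr)\le c\qquad(X\in\C).
\]
Thus every point is within $c$ of the range of $\Psi$. This range is invariant
under dilations, so it is dense. It is also complete, so $\Psi$ is onto. By
\cite{MT}, $\Phi=\Psi^{-1}$ is a Wigner symmetry, and the last display is the
required bound.
\end{proof}

By homogeneity, two Wigner symmetries at finite uniform distance on $\C$ are
equal. So $\Phi$ is determined by $T$.

\section{The trace metric}

In this section $\|\cdot\|$ is the trace norm.

\begin{lemma}\label{lem:identity}
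For $X,Y,Z\in\C$ and $0\le\lambda\le1$,
\[
 \|X-\lambda Y-(1-\lambda)Z\|
 =\sup_{A\in\C}\bigl(\|A-X\|-\lambda\|A-Y\|-(1-\lambda)\|A-Z\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $G=X-\lambda Y-(1-\lambda)Z$. By the triangle inequality, the supremum is
at most $\|G\|$.

For the converse, choose complementary spectral projections $P,Q$ of $G$ such
that $J=P-Q$ satisfies $\Tr JG=\|G\|$. If $A,D\in\C$ and $A=QAQ$, then
\begin{equation}\label{eq:lower}
 \|A-D\|\ge\Tr J(D-A)=\Tr A+\Tr JD .
\end{equation}
For $s>0$, expanding $(sP-Q)D(sP-Q)\ge0$ gives
\[
 D\le N+(1+s^{-1})QDQ,\qquad\text{where } N=(1+s)PDP .
\]
So if moreover $A\ge(1+s^{-1})QDQ$, then $A-D$ is the difference of the positive
operators $A-D+N$ and $N$. Hence
\begin{equation}\label{eq:upper}
 \|A-D\|\le\Tr(A-D)+2\Tr N\le\Tr A+\Tr JD+2s\Tr D .
\end{equation}
Take $A=(1+s^{-1})Q(Y+Z)Q$. Use \eqref{eq:lower} for $D=X$ and \eqref{eq:upper}
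for $D=Y,Z$. The terms $\Tr A$ cancel, so the supremum is at least
$\Tr JG-2s\Tr(Y+Z)$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{Step 1: the symmetry.} In this step $T$ may be any $\delta$-surjective
$\eps$-isometry. Put $e(A)=\|T(A)\|-\|A\|$, and let $\eta\ge\eps$ be an upper
bound for $e$. The value $\eta=\eps+\|T(0)\|$ always works.

Apply Lemma~\ref{lem:identity} with $Z=0$. Replacing $A,X,Y$ by their images
under $T$ lowers the expression inside the supremum by at most
$\eps+\lambda\eps+(1-\lambda)\eta\le\eps+\eta$. Therefore
\[
 \|X-\lambda Y\|\le\|T(X)-\lambda T(Y)\|+\eps+\eta .
\]
By Lemma~\ref{lem:rescale}, there is a Wigner symmetry $\Phi$ with
\begin{equation}\label{eq:eta}
 \|T(X)-\Phi(X)\|\le\eps+\eta\qquad(X\in\C).
\end{equation}
If $T(0)=0$, this gives the bound $2\eps$.

\emph{Step 2: the origin.} In the same way, Lemma~\ref{lem:identity} gives
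\[
 \|X-\lambda Y-(1-\lambda)Z\|
 \le\|T(X)-\lambda T(Y)-(1-\lambda)T(Z)\|+2\eps .
\]
Take $Y=\lambda^{-1}\Phi^{-1}(T(X))$ and let $\lambda\to0$. By \eqref{eq:eta},
$\lambda T(Y)\to T(X)$, so
\[
 \|X-\Phi^{-1}(T(X))-Z\|\le\Tr T(Z)+2\eps .
\]
The left side is at least $\Tr T(X)+\Tr Z-\Tr X$. Hence
\begin{equation}\label{eq:osc}
 e(X)-e(Z)\le2\eps\qquad(X,Z\in\C).
\end{equation}
With $X=0$ and $Z=X_0$, this says $\Tr T(0)+\Tr X_0\le2\eps$. Since
$e(X_0)\le0$, it also allows $\eta=2\eps$ in \eqref{eq:eta}, which gives the
bound $3\eps$. All of Looi's trace estimates are now proved.

\emph{Step 3: from $3\eps$ to $2\eps$ for surjective $T$.} If $e\le\eps$
everywhere, take $\eta=\eps$. Otherwise $e\ge-\eps$ everywhere, by
\eqref{eq:osc}. Given $X$, choose a right inverse $W$ of $T$ with $W(T(X))=X$.
Then $W$ is an $\eps$-isometry, and $\|W(Y)\|-\|Y\|=-e(W(Y))\le\eps$ for all
$Y$. By Step 2, $W$ is within $3\eps$ of $\Phi^{-1}$, so it is
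$3\eps$-surjective. Step 1 now puts $W$ within $2\eps$ of a Wigner symmetry,
which must be $\Phi^{-1}$. Evaluating at $T(X)$ gives
$\|\Phi(X)-T(X)\|=\|X-\Phi^{-1}(T(X))\|\le2\eps$.
\end{proof}

\section{The Bures metric}

Let $B\in\St$, $X\in\C$ and $f=F(B,X)$. Then
$\db(t^2B,X)^2=(t-f)^2+\Tr X-f^2$ and $f^2\le\Tr X$. So for fixed $X$,
\begin{equation}\label{eq:far}
 \db(t^2B,X)=t-F(B,X)+o(1)\qquad(t\to\infty),
 \quad\text{uniformly in }B\in\St .
\end{equation}
The next lemma and its test operators are due to Looi \cite[Lemma~3.5]{Looi}.

\begin{lemma}\label{lem:fidelity}
Let $\Delta(X,Y)=\sup_{B\in\St}|F(B,X)-F(B,Y)|$. Then
$\Delta\le\db\le\sqrt2\,\Delta$ on $\C\times\C$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:far} and the triangle inequality.
It shows that the pseudometric $\Delta$ is continuous. For the second
inequality we may therefore assume, by density, that $X$ and $Y$ are supported
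on a finite-dimensional subspace on which $X$ is invertible. On that subspace
$Y=MXM$, where $M=X^{-1/2}(X^{1/2}YX^{1/2})^{1/2}X^{-1/2}\ge0$.

For commuting $R,R'\ge0$, formula \eqref{eq:uhlmann} gives
\[
 F(RXR,R'XR')=\|X^{1/2}RR'X^{1/2}\|_1=\Tr XRR' .
\]
Let $R_\pm$ be the positive and negative parts of $I-M$, and put
$B_\pm=R_\pm XR_\pm$. Then
\[
 \Tr B_\pm=|\Tr XR_\pm(I-M)|=|F(B_\pm,X)-F(B_\pm,Y)|
 \le\Delta(X,Y)\sqrt{\Tr B_\pm}.
\]
Hence $\db(X,Y)^2=\Tr X(I-M)^2=\Tr B_++\Tr B_-\le2\Delta(X,Y)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Under either hypothesis $T^{-1}(0)$ is nonempty. Let $X_0$ be any point of it.
Fix $B\in\St$, and write $T(t^2B)=(t+g_t)^2B_t$ with $B_t\in\St$ and
$t+g_t\ge0$. Then $|g_t|\le\eps+\db(T(0),0)$. Compare $\db(t^2B,X)$ with
$\db(T(t^2B),T(X))$ using \eqref{eq:far}. For each fixed $X$, as $t\to\infty$,
\begin{equation}\label{eq:g}
 |g_t+F(B,X)-F(B_t,T(X))|\le\eps+o(1).
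\end{equation}
The cases $X=0$ and $X=X_0$ give
\begin{equation}\label{eq:sandwich}
 F(B_t,T(0))-\eps-o(1)\le g_t\le\eps-F(B,X_0)+o(1).
\end{equation}
In particular $|g_t|\le\eps+o(1)$. From the expression in \eqref{eq:g} for $X$,
subtract $\lambda$ times the one for $Y$, where $0<\lambda\le1$. Using
$\Delta\le\db$, we get
\begin{align*}
 |F(B,X)-F(B,\lambda^2Y)|
 &\le\Delta(T(X),\lambda^2T(Y))+(1+\lambda)\eps+(1-\lambda)|g_t|+o(1)\\
 &\le\db(T(X),\lambda^2T(Y))+2\eps+o(1).
\end{align*}
Let $t\to\infty$ and take the supremum over $B$. By Lemma~\ref{lem:fidelity},
\eqref{eq:dilation} holds with $K=\sqrt2$ and $c=2\sqrt2\,\eps$.
Lemma~\ref{lem:rescale} gives $\Phi$ and the first bound.

For the estimate at zero, put $X_1=\Phi^{-1}(T(0))$. The first bound implies
$B_t\to\Phi(B)$, so \eqref{eq:sandwich} yields $F(B,X_0)+F(B,X_1)\le2\eps$ for
every state $B$. For $A=X_0+X_1$, monotonicity and homogeneity of $F$ then give
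\[
 \Tr A\le F(A,X_0)+F(A,X_1)\le2\eps\sqrt{\Tr A}.
\]
Thus $\alpha=\db(T(0),0)$ and $\beta=\db(X_0,0)$ satisfy
$\alpha^2+\beta^2=\Tr A\le4\eps^2$. The $\eps$-isometry inequality for the pair
$0,X_0$ gives $|\alpha-\beta|\le\eps$. If one of $\alpha,\beta$ exceeded
$\frac{\sqrt7+1}2\eps$, the other would exceed $\frac{\sqrt7-1}2\eps$, and
their squares would sum to more than $4\eps^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two remarks}

\begin{remark}[Sharpness]\label{rem:sharp}
If $\dim H\ge2$, the first constant in Theorem~\ref{thm:main}(a) cannot be
lowered. Let $P,Q$ be orthogonal rank one projections and let $\eps>0$. Put
$T(0)=0$, $T(\eps Q)=\eps P$, and $T(A)=A+\eps P$ otherwise. The distance
between $0$ and $\eps Q$ is preserved. For every other pair, the displacements
$T(A)-A$ differ by at most $\eps$ in trace norm. So $T$ is an $\eps$-isometry
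fixing $0$. Its uniform distance from the identity is exactly $2\eps$. Hence it
is $2\eps$-surjective, and it is at infinite distance from every other Wigner
symmetry. This example is not surjective, and we make no claim of sharpness for
surjective maps alone.
\end{remark}

\begin{remark}[Wigner's theorem suffices]\label{rem:wigner}
We used \cite{MT} only for the bijective isometry $\Psi$ of
Lemma~\ref{lem:rescale}. Here is the usual reduction of that case to Wigner's
theorem. Since $\Psi$ commutes with dilations, it fixes $0$ and so preserves
the trace. The relation $AB=0$ is equivalent to $F(A,B)=0$, and also to
$\|A-B\|_1=\Tr A+\Tr B$. So $\Psi$ preserves it in both directions. Among
states $Q$, the pure ones are those for which $\{A\in\C:AQ=0\}$ is maximal.
Hence $\Psi$ permutes the pure states. For a pure state $Q$,
\[
 F(Q,X)^2=\Tr QX,\qquad
 \lim_{t\to\infty}\bigl(\|tQ-X\|_1-t\bigr)=\Tr X-2\Tr QX .
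\]
The limit follows from \eqref{eq:lower} and \eqref{eq:upper}, which hold for
any complementary projections. So for either metric
$\Tr\Psi(Q)\Psi(X)=\Tr QX$. Wigner's theorem (see \cite{Geher}) says that a
bijection of the pure states preserving $\Tr QQ'$ has the form $Q\mapsto UQU^*$
with $U$ unitary or antiunitary. Then $\Tr Q\,U^*\Psi(X)U=\Tr QX$ for all pure
$Q$, so $\Psi(X)=UXU^*$.
\end{remark}

\section{Instability on the state space}\label{sec:states}

Looi \cite[Theorem~1.5]{Looi} showed that stability fails on $\St$ in infinite
dimension, and that it cannot hold uniformly in the dimension. He extended the
logarithmic spiral of Cuesta and Wolf \cite{CW} to mixed states. He proved that
these maps stay at distance at least $1$ in $d_1$, and at least
$\sqrt{2-\sqrt3}$ in $\db$, from every Wigner symmetry. We use the same maps.
The simplification is that on any two states they nearly agree with a single
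unitary conjugation. A pigeonhole argument replaces his averaging argument for
the gap.

\begin{theorem}\label{thm:states}
For each integer $n\ge2$ there is a spectrum-preserving homeomorphism
$\Theta_n$ of $\St$ that is an $(8\sqrt2\,\pi/\log n)$-isometry for both
metrics and has the following property. If $\gamma>0$ and $\dim H$ is at least
a finite number $N(n,\gamma)$, then for every Wigner symmetry $\Phi$ there is a
pure state $\rho$ with
\[
 d_1(\Theta_n(\rho),\Phi(\rho))\ge\db(\Theta_n(\rho),\Phi(\rho))^2
 \ge2-2(n+1)\gamma .
\]
In infinite dimension, the uniform distance from $\Theta_n$ to each Wigner
symmetry is therefore the diameter of $\St$, namely $2$ for $d_1$ and $\sqrt2$
for $\db$.
\end{theorem}

\begin{proof}
Fix an orthonormal basis $(e_k)$ and put $\tau=2\pi/\log n$. For a nonnegative
family $x=(x_k)$, let $D_x$ be the diagonal unitary with entries $x_k^{i\tau}$,
where $0^{i\tau}=1$. Define
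\[
 \Theta_n(\rho)=D_x\rho D_x^*,\qquad x_k=\langle\rho e_k,e_k\rangle^{1/2}.
\]
This map preserves spectra and diagonals. Replacing $\tau$ by $-\tau$ gives its
inverse.

\emph{Distortion.} Let $\rho,\sigma$ be states with families $x,y$, and put
$m_k=\max\{x_k,y_k\}$. If $aa^*=\rho$, then $x_k=\|a^*e_k\|$, and likewise for
$\sigma$. So \eqref{eq:uhlmann} gives $\|x-y\|_2\le\db(\rho,\sigma)$. For
$x_k>0$,
\[
 x_k|x_k^{i\tau}-m_k^{i\tau}|\le\tau x_k\log(m_k/x_k)\le\tau|x_k-y_k| .
\]
Squaring and summing, we obtain
\[
 \db(\Theta_n(\rho),D_m\rho D_m^*)\le\|(D_x-D_m)\rho^{1/2}\|_2
 \le\tau\,\db(\rho,\sigma).
\]
The same bound holds for $\sigma$, with the same unitary $D_m$. So $\Theta_n$
changes $\db(\rho,\sigma)$ by at most $2\tau\,\db(\rho,\sigma)\le2\sqrt2\,\tau$.
Since $d_1\le2\db$ on $\St$, it changes $d_1(\rho,\sigma)$ by at most
$4\sqrt2\,\tau$. The first estimate also shows that $\Theta_n$ is Lipschitz for
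$\db$. The same applies to its inverse, so $\Theta_n$ is a homeomorphism.

\emph{Gap.} Let $U$ implement $\Phi$, and put
$u_{jk}=\langle Ue_k,e_j\rangle$. Cover the closed unit disc by finitely many
discs of radius $\gamma$. If $\dim H$ is large enough in terms of $n$ and
$\gamma$, one of these discs, with centre $z$, contains $u_{kk}$ for at least
$(n+1)(1+2\gamma^{-2})$ indices $k$. The rows and columns of $(u_{jk})$ are
unit vectors. So for each $k$, at most $2\gamma^{-2}$ indices $j$ have
$\max\{|u_{jk}|,|u_{kj}|\}>\gamma$. We can therefore greedily select $n+1$
indices, labelled $0,\dots,n$, on which $|u_{jk}-z\delta_{jk}|\le\gamma$. Put
\[
 v_\pm=\frac1{\sqrt2}\Bigl(e_0\pm\frac{e_1+\dots+e_n}{\sqrt n}\Bigr),
\]
and let $\rho$ be the projection onto $v_+$. Since $\tau\log\sqrt n=\pi$, the
state $\Theta_n(\rho)$ is the projection onto $v_-$. The vectors $v_\pm$ are
orthogonal. Their coordinates are real and have $\ell^1$ norm at most
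$\sqrt{n+1}$. So, whether $U$ is linear or conjugate linear,
\[
 F(\Phi(\rho),\Theta_n(\rho))
 =|\langle Uv_+,v_-\rangle-z\langle v_+,v_-\rangle|\le(n+1)\gamma .
\]
The definition of $\db$ and \eqref{eq:compare} finish the proof.
\end{proof}

\end{document}
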